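\documentclass[10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of FRSB at zero temperature]{FRSB in the SK spin glass: a short proof of full support at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

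\begin{abstract}
We give a short proof of H.-B.~Chen's theorem that the zero-temperature Parisi measure of the zero-field Sherrington--Kirkpatrick model has a smooth density and support $[0,1)$. Gaps are excluded by one integration by parts and two monotonicity properties, both of which follow from the total positivity of the Gaussian kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Parisi's solution \cite{Parisi} of the Sherrington--Kirkpatrick model \cite{SK} expresses the free energy as a minimum over a functional order parameter. The formula was proved by Guerra \cite{Guerra} and Talagrand \cite{Talagrand}, and Auffinger and Chen \cite{AC17} obtained its counterpart for the ground-state energy. Full replica symmetry breaking (FRSB) is the prediction that the minimizer increases continuously through a whole interval of overlaps. We consider this prediction at zero temperature.

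Let $H_N(\sigma):=N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$ for $\sigma\in\{-1,1\}^N$, with independent standard Gaussian couplings $g_{ij}$. Let $\cU$ be the set of nondecreasing, right-continuous, integrable functions $\gamma:[0,1)\to[0,\infty)$. Each $\gamma\in\cU$ defines a measure on $[0,1)$ by $\mathrm d\gamma([0,t]):=\gamma(t)$. Write $u_\gamma$ for the solution of
\begin{equation}
 u_t+\frac12\left(u_{xx}+\gamma(t)u_x^2\right)=0
 \quad\text{and}\quad u(1,x)=|x|,
 \label{eq:PDE}
\end{equation}
whose construction is recalled in Subsection~\ref{sec:variational}. By \cite[Theorem~1]{AC17},
\begin{equation*}
 \lim_{N\to\infty}\frac1N\E\max_\sigma H_N(\sigma)=\inf_{\gamma\in\cU}\cP(\gamma),
 \qquad
 \cP(\gamma):=u_\gamma(0,0)-\frac12\int_0^1t\gamma(t)\dd t.
\end{equation*}
The infimum is attained at exactly one $\gamma_\star\in\cU$; see \cite{AC17} and \cite[Theorem~4]{CHL}. Put $\nu_\star:=\mathrm d\gamma_\star$. Our purpose is to reprove \cite[Theorem~1.3]{Chen}.

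\begin{theorem}[Zero-temperature structure \cite{Chen}]
\label{thm:main}
One has $\gamma_\star\in C^\infty([0,1))$, with one-sided derivatives at zero, and $\gamma_\star(0)=0$. Thus $\nu_\star(\mathrm dt)=\rho_\infty(t)\dd t$ with the smooth nonnegative density $\rho_\infty:=\gamma_\star'$. Moreover,
\begin{equation*}
 \supp_{[0,1)}\nu_\star=[0,1),
\end{equation*}
so the closure of the support in $[0,1]$ is $[0,1]$.
\end{theorem}

The support was shown to be infinite by Auffinger, Chen, and Zeng \cite{ACZ}. At positive temperature, interval support is due to Zhou \cite{Zhou} near the critical point and to Lopatto \cite{Lopatto} in the whole low-temperature phase. Chen \cite{Chen} proved Theorem~\ref{thm:main} by building on an early version of \cite{Lopatto}, and a second proof appears in \cite{OpenAI}.

The proofs in \cite{Chen,Lopatto,OpenAI} study $\Gamma(t):=\E\,u_x(t,X_t)^2$, where $X$ is the optimal diffusion. On a gap in the support, $\gamma$ equals a constant $m$ and
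\begin{equation}
 \Gamma'''(t)=\E\left[u_{xxxx}^2-12m\,u_{xx}u_{xxx}^2+6m^2u_{xx}^4\right](t,X_t).
 \label{eq:intro-third}
\end{equation}
The difficulty is to show that this is positive, either at the zeros of $\Gamma''$ \cite{Chen,Lopatto} or throughout the gap \cite{OpenAI}. In each of these works the sign comes from a system of inequalities for $u$ and for the density $\rho_t$ of $X_t$, most of them propagated by maximum principles. We show that two inequalities suffice:
\begin{enumerate}
\item[(A)] $u_{xx}+mu_x^2$ is a concave function of $u_x$;
\item[(B)] with $Q:=\rho_te^{-mu}$, the ratio $-Q_x/(xQ)$ is positive and nonincreasing in $x>0$.
\end{enumerate}
Each is a statement about the sign of a determinant whose entries solve the heat equation, so each is preserved by total positivity. Given (A) and (B), the integrand in \eqref{eq:intro-third} is an exact derivative plus three squares and further nonnegative terms. Beyond the regularity and first-variation results of \cite{CHL}, the proof needs no maximum principle, no smoothing of $|x|$, no tail asymptotics, and no boundary-layer analysis at $t=1$.

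\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:structure} recalls the variational problem and proves (A) and (B). Section~\ref{sec:gaps} proves the positivity of \eqref{eq:intro-third} and deduces Theorem~\ref{thm:main}. Appendix~\ref{app:relations} records which ideas come from earlier work. No result of \cite{Chen,Lopatto,OpenAI} is used as an input.

\section{Variational structure and two monotonicity properties}
\label{sec:structure}

\subsection{The variational problem}
\label{sec:variational}

Fix $\gamma\in\cU$, and write $u:=u_\gamma$ and $(\sB,\sC,\sD):=(u_x,u_{xx},u_{xxx})$. Let $p_\tau$ be the density of $N(0,\tau)$ and let $P_\tau f:=p_\tau*f$. A \emph{step function} is an element of $\cU$ with finitely many values. For a step function, $u$ is defined by the Cole--Hopf formula: if $\gamma=m$ on $[t,t_1)$, then
\begin{equation}
 e^{mu(t,\cdot)}=P_{t_1-t}\,e^{mu(t_1,\cdot)}\quad(m>0),
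 \qquad
 u(t,\cdot)=P_{t_1-t}\,u(t_1,\cdot)\quad(m=0).
 \label{eq:Cole-Hopf}
\end{equation}
For general $\gamma$, put $\gamma_n(t):=\gamma(\lfloor nt\rfloor/n)$. Then $\gamma_n\leq\gamma$, and $\gamma_n\to\gamma$ in $L^1$ and at every continuity point of $\gamma$. The solution $u$ is the uniform limit of $u_n:=u_{\gamma_n}$. By \eqref{eq:Cole-Hopf} and the inequalities of H\"older and Jensen, $u(t,\cdot)$ is even, convex, and one-Lipschitz, and $u(t,x)\geq|x|$.

The optimal diffusion and the consistency function are given by
\begin{equation*}
 \mathrm dX_t=\gamma(t)\sB(t,X_t)\dd t+\mathrm dW_t,\qquad X_0=0,
 \quad\text{and}\quad
 \Gamma(t):=\E\,\sB(t,X_t)^2,
\end{equation*}
where $W$ is a standard Brownian motion. We quote two facts from Chen, Handschy, and Lerman. The first also ensures that $X$ is well defined on $[0,1)$.

\begin{proposition}[{Regularity and first variation \cite[Propositions~2--4]{CHL}}]
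\label{prop:CHL}
\leavevmode
\begin{enumerate}
\item[(i)] For every $k\geq1$ and $T<1$, the functions $\partial_x^ku_n$ and $\partial_x^ku$ are continuous and bounded on $[0,T]\times\R$, uniformly in $n$, and $\partial_x^ku_n\to\partial_x^ku$ locally uniformly there.
\item[(ii)] If $\gamma=\gamma_\star$, then $\int_0^1(\eta(t)-\gamma(t))(\Gamma(t)-t)\dd t\geq0$ for every $\eta\in\cU$.
\end{enumerate}
\end{proposition}

Inside an expectation, functions are evaluated at $(t,X_t)$. Set $Z_k(t):=\partial_x^ku(t,X_t)$ for $k\geq1$. A \emph{moment} is the expectation of a polynomial in finitely many $Z_k(t)$, viewed as a function of $t\in[0,1)$.

\begin{lemma}[Moments]
\label{lem:moments}
Every moment $M$ is continuous and is the pointwise limit of the corresponding moments for $\gamma_n$. There are moments $M_0,M_1$ such that
\begin{equation}
 M(t)=M(0)+\int_0^t\bigl(M_0(s)+\gamma(s)M_1(s)\bigr)\dd s.
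 \label{eq:moment}
\end{equation}
In this integrated sense,
\begin{equation}
\begin{aligned}
 \Gamma'&=\E\,\sC^2,
 &(\E\,\sC^2)'&=\E[\sD^2-2\gamma\sC^3],\\
 (\E\,\sD^2)'&=\E[\sD_x^2-6\gamma\sC\sD^2],\qquad
 &(\E\,\sC^3)'&=3\,\E[\sC\sD^2-\gamma\sC^4].
\end{aligned}
\label{eq:four-moments}
\end{equation}
\end{lemma}

\begin{proof}
For a step function, differentiating \eqref{eq:PDE} and applying It\^o's formula on each step gives
\begin{equation*}
 \mathrm dZ_k=Z_{k+1}\dd W_t-\frac{\gamma(t)}2\sum_{i=1}^{k-1}\binom kiZ_{i+1}Z_{k-i+1}\dd t.
\end{equation*}
The drifts of $Z_1,Z_2,Z_3$ are thus $0$, $-\gamma Z_2^2$, and $-3\gamma Z_2Z_3$. It\^o's formula for polynomials in these bounded processes gives \eqref{eq:moment} and \eqref{eq:four-moments}, with polynomials that do not depend on $\gamma$. In general, drive the diffusions $X^n$ for $\gamma_n$ by the same $W$. Proposition~\ref{prop:CHL}(i) and Gronwall's inequality give $X^n\to X$ uniformly on each $[0,T]$, almost surely. All the assertions then follow by bounded convergence.
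\end{proof}

In particular, $\Gamma\in C^1([0,1))$. On any open interval where $\gamma$ is $C^1$, \eqref{eq:four-moments} gives
\begin{equation}
 \Gamma'''=\cI-2\gamma'\,\E\,\sC^3,
 \qquad\text{where}\quad
 \cI(t):=\E\left[\sD_x^2-12\gamma(t)\sC\sD^2+6\gamma(t)^2\sC^4\right].
 \label{eq:third}
\end{equation}

\subsection{\texorpdfstring{Concavity of $\sC+m\sB^2$ in $\sB$}{The concavity property}}

We use two classical facts from \cite[Chapter~1]{Karlin}. The first is the Cauchy--Binet formula. If $Kf(x):=\int K(x,y)f(y)\,\lambda(\mathrm dy)$ for a $\sigma$-finite measure $\lambda$ on an interval, and the integrals converge absolutely, then
\begin{equation}
 \det\bigl[Kf_j(x_i)\bigr]_{i,j\leq k}
 =\int_{y_1<\dots<y_k}\det\bigl[K(x_i,y_j)\bigr]\det\bigl[f_j(y_i)\bigr]\,\lambda^{\otimes k}(\mathrm dy).
 \label{eq:Cauchy-Binet}
\end{equation}
The second is the total positivity of the Gaussian kernel: $\det[p_\tau(x_i-y_j)]\geq0$ whenever $x_1<\dots<x_k$ and $y_1<\dots<y_k$.

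\begin{proposition}[Backward monotonicity]
\label{prop:backward}
Let $\gamma$ be a step function, let $t\in[0,1)$, and put $m:=\gamma(t)$. At time $t$, one has $\sC>0$, and $\sC+m\sB^2$ is a concave function of $\sB$. Consequently, $\sB/x$ is nonincreasing on $(0,\infty)$, and $z:=-\sD/(2\sC)$ satisfies
\begin{equation}
 z\geq m\sB\geq0
 \quad\text{and}\quad
 \frac1x\leq\frac{\sC}{\sB}+z,
 \qquad\forall x>0.
 \label{eq:backward}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Concavity.}
We argue by backward induction over the steps. Let $[t_0,t_1)$ be the step containing $t$, and put $\tau:=t_1-t$. Using the same $m$ at both times $t$ and $t_1$, set
\begin{equation*}
 f=(f_1,f_2,f_3):=e^{mu}\,(1,\ \sB,\ \sC+m\sB^2).
\end{equation*}
For $m>0$ this is $(F,F_x/m,F_{xx}/m)$ with $F:=e^{mu}$, and for $m=0$ it is $(1,u_x,u_{xx})$. Hence \eqref{eq:Cole-Hopf} gives
\begin{equation}
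 f(t,x)=\int p_\tau(x-y)f(t_1,y)\,\lambda(\mathrm dy).
 \label{eq:triple}
\end{equation}
Here $\lambda$ is Lebesgue measure if $t_1<1$. If $t_1=1$, then $u_{xx}(1,\cdot)=2\delta_0$, and \eqref{eq:triple} holds with
\begin{equation*}
 \lambda:=\mathrm dy+\delta_0,\qquad
 f(1,0):=(0,0,2),\qquad
 f(1,y):=e^{m|y|}(1,\operatorname{sign}y,m)\quad(y\neq0).
\end{equation*}

By \eqref{eq:triple}, $\sB(t,x)$ is the mean of $\sB(t_1,Y)$, where $Y$ has density proportional to $p_\tau(x-y)e^{mu(t_1,y)}$. Differentiating in $x$ gives $\sC(t,x)=\tau^{-1}\operatorname{Cov}(Y,\sB(t_1,Y))$. This is positive because $\sB(t_1,\cdot)$ is nondecreasing and nonconstant.

Since $\sB$ is strictly increasing, the asserted concavity is equivalent to
\begin{equation}
 \det\bigl[f_j(x_i)\bigr]_{i,j\leq3}\leq0,
 \qquad\forall x_1<x_2<x_3.
 \label{eq:determinant}
\end{equation}
By \eqref{eq:Cauchy-Binet} and \eqref{eq:triple}, it suffices to check \eqref{eq:determinant} at time $t_1$. If $t_1=1$, two rows are proportional unless $x_2=0$, and in that case the determinant is $-4e^{m(x_3-x_1)}$. If $t_1<1$, then $\sC+\gamma(t_1)\sB^2$ is concave in $\sB$ by induction. It remains concave after subtracting $(\gamma(t_1)-m)\sB^2$, because $\gamma(t_1)\geq m$.

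\smallskip
\noindent\emph{Step 2: Consequences.}
The derivative of $\sC+m\sB^2$ with respect to $\sB$ is $-2(z-m\sB)$. Thus the odd function $z-m\sB$ is nondecreasing. For $x>0$, this gives $z\geq m\sB\geq0$ and $z_x\geq0$. In particular $\sD\leq0$ there, so $\sB$ is concave and $\sB/x$ is nonincreasing. Finally,
\begin{equation*}
 (\sB\sC+z\sB^2)_x=\sC^2+z_x\sB^2\geq\sC^2,
\end{equation*}
so the Cauchy--Schwarz inequality gives $\sB^2\leq x\int_0^x\sC^2\leq x(\sB\sC+z\sB^2)$. Dividing by $x\sB^2$ completes the proof of \eqref{eq:backward}.
\end{proof}

\subsection{\texorpdfstring{The function $Q$ and the ratio $-Q_x/(xQ)$}{The function Q}}

\begin{proposition}[Forward monotonicity]
\label{prop:forward}
Let $\gamma$ be a step function and let $t\in(0,1)$. Then $X_t$ has a bounded, smooth, positive, even density $\rho_t$. Define
\begin{equation*}
 Q:=\rho_te^{-\gamma(t)u(t,\cdot)}
 \quad\text{and}\quad
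 r:=-Q_x/Q.
\end{equation*}
Then $r/x$ is positive and nonincreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
On a step where $\gamma=m$, It\^o's formula and \eqref{eq:PDE} give
\begin{equation*}
 \mathrm d\bigl(mu(s,W_s)\bigr)=m\sB(s,W_s)\dd W_s-\tfrac12m^2\sB(s,W_s)^2\dd s.
\end{equation*}
By Girsanov's theorem, the transition density of $X$ from $(s,y)$ to $(s',x)$ within this step is $p_{s'-s}(x-y)e^{mu(s',x)-mu(s,y)}$. Therefore $Q$ is obtained from a multiple of a centered Gaussian density by finitely many operations of two kinds:
\begin{enumerate}
\item[(a)] multiplication by $e^{-\delta u(s,\cdot)}$, at a time $s$ where $\gamma$ jumps by $\delta>0$;
\item[(b)] application of $P_\tau$ for some $\tau>0$.
\end{enumerate}
Since $u\geq0$ and $|\sB|\leq1$, at every stage $Q$ is smooth, positive, even, and dominated by a Gaussian, and $Q_x$ is bounded. This proves the assertions about $\rho_t$.

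For a centered Gaussian, $r/x$ is a positive constant. Operation (a) adds $\delta\sB(s,x)/x$ to $r/x$, and this is positive and nonincreasing by Proposition~\ref{prop:backward}.

For (b), let $\widetilde Q:=P_\tau Q$ and $\widetilde r:=-\widetilde Q_x/\widetilde Q$. The functions $f_1:=-Q_x$ and $f_2:=xQ$ are odd. On $(0,\infty)$ they are positive, and $f_2/f_1=x/r$ is nondecreasing. On odd functions, $P_\tau$ acts through the positive kernel
\begin{equation*}
 p_\tau(x-y)-p_\tau(x+y)=2p_\tau(x)e^{-y^2/(2\tau)}\sinh(xy/\tau),
 \qquad x,y>0.
\end{equation*}
Its ordered $2\times2$ minors are nonnegative, since $\partial_y\log\sinh(xy/\tau)=(x/\tau)\coth(xy/\tau)$ increases with $x$. Hence $-\widetilde Q_x=P_\tau f_1>0$ on $(0,\infty)$, and \eqref{eq:Cauchy-Binet} with $k=2$ shows that
\begin{equation*}
 \frac{P_\tau f_2}{P_\tau f_1}
 =\frac{x\widetilde Q+\tau\widetilde Q_x}{-\widetilde Q_x}
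 =\frac{x}{\widetilde r}-\tau
\end{equation*}
is nondecreasing there. Thus $\widetilde r/x$ is positive and nonincreasing.
\end{proof}

\section{Gap exclusion}
\label{sec:gaps}

\subsection{The third-derivative inequality}

\begin{proposition}[Positivity of $\cI$]
\label{prop:positive}
Let $\gamma\in\cU$ be continuous at $t\in(0,1)$. Then
\begin{equation}
 128\,\cI(t)\,\E\,\sC^2\geq(\E\,\sD^2)^2>0.
 \label{eq:positive}
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3, $\gamma$ is a step function, $t\in(0,1)$ is arbitrary, and $m:=\gamma(t)$. We work at time $t$ on the half-line $x>0$, and a prime denotes $\partial_x$.

\smallskip
\noindent\emph{Step 1: Reduction to four variables.}
Let $z$ and $r$ be as in Propositions~\ref{prop:backward} and~\ref{prop:forward}, and put
\begin{equation*}
 v:=m\sB,\qquad\theta:=\sC/\sB,\qquad w:=\rho_t\sC^2.
\end{equation*}
Since $\sC'=-2z\sC$ and $\rho_t'=(v-r)\rho_t$,
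\begin{equation}
 v'=v\theta,\qquad\theta'=-\theta^2-2z\theta,\qquad w'=-(4z-v+r)w.
 \label{eq:derivatives}
\end{equation}
The two propositions give
\begin{equation}
 0\leq v\leq z,\qquad\theta,r>0,\qquad r'\leq r/x\leq(\theta+z)r.
 \label{eq:signs}
\end{equation}
Substituting $\sD=-2z\sC$, $\sD_x=(4z^2-2z')\sC$, and $m\sC=v\theta$ in \eqref{eq:third} gives
\begin{equation}
 \cI(t)=2\int_0^\infty wI\dd x,
 \qquad
 I:=(4z^2-2z')^2-48z^2v\theta+6v^2\theta^2.
 \label{eq:I}
\end{equation}

\smallskip
\noindent\emph{Step 2: A pointwise inequality.}
Define
\begin{equation}
 \Pi:=(2z^2+4zv+4v^2)\,\theta+(2z^2+v^2)\,r-3z^3-2z^2v.
 \label{eq:Pi}
\end{equation}
We claim that
\begin{equation}
 wI-(w\Pi)'\geq\tfrac18wz^4.
 \label{eq:pointwise}
\end{equation}
The coefficient of $r'$ in $\Pi'$ is nonnegative, so \eqref{eq:derivatives} and \eqref{eq:signs} give
\begin{align*}
 \Pi'\leq{}&\bigl(4(z+v)\theta+4zr-9z^2-4zv\bigr)z'
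 +(4v^2-2z^2)\theta^2+(2z^2+3v^2)\theta r\\
 &-(4z^3+10z^2v+8zv^2)\theta+(2z^3+zv^2)r.
\end{align*}
The left side of \eqref{eq:pointwise}, divided by $w$, is $I-\Pi'+(4z-v+r)\Pi$. It is therefore at least
\begin{align*}
 &4z'^2-\bigl(4(z+v)\theta+4zr+7z^2-4zv\bigr)z'\\
 &\quad+2(z^2+v^2)\theta^2+(4zv+v^2)\theta r+(2z^2+v^2)r^2\\
 &\quad+(12z^3-24z^2v+20zv^2-4v^3)\theta+(3z^3-4z^2v+3zv^2-v^3)r\\
 &\quad+4z^4-5z^3v+2z^2v^2.
\end{align*}
Completing squares, we find that this polynomial equals
\begin{equation}
\begin{aligned}
 &2\left(z'-z\theta-\tfrac54z^2+zv\right)^2
 +2\left(z'-v\theta-zr-\tfrac12z^2\right)^2
 +\left(vr-\tfrac12z^2\right)^2\\
 &\quad+v^2\theta r+(z-v)^3r+(7z^3-22z^2v+20zv^2-4v^3)\theta+\tfrac18z^4.
\end{aligned}
\label{eq:squares}
\end{equation}
Every term of \eqref{eq:squares} is nonnegative by \eqref{eq:signs}, since
\begin{equation*}
 49\,(7z^3-22z^2v+20zv^2-4v^3)=(7z-10v)^2(7z-2v)+4v^3.
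\end{equation*}
This proves \eqref{eq:pointwise}.

\smallskip
\noindent\emph{Step 3: Integration.}
As $x\downarrow0$, we have $z,v,r=O(x)$ and $\theta=O(1/x)$, so $w\Pi\to0$. Also $\Pi\geq-5z^3$ by \eqref{eq:signs}. Integrating \eqref{eq:pointwise} therefore gives
\begin{equation*}
 \int_0^LwI\dd x\geq\frac18\int_0^Lwz^4\dd x-5(\rho_t\sC^2z^3)(L),
 \qquad\forall L>0.
\end{equation*}
The nonnegative function $\sC^{2/3}z=-\frac34(\sC^{2/3})'$ is integrable on $(0,\infty)$, and $\rho_t$ is bounded. Hence the last term tends to zero along some sequence $L\to\infty$. The function $wI$ is integrable by Proposition~\ref{prop:CHL}(i), so \eqref{eq:I} yields $\cI(t)\geq\frac18\E[\sC^2z^4]$. By the Cauchy--Schwarz inequality,
\begin{equation*}
 (\E\,\sD^2)^2=16\bigl(\E[\sC^2z^2]\bigr)^2
 \leq16\,\E[\sC^2z^4]\,\E\,\sC^2\leq128\,\cI(t)\,\E\,\sC^2.
\end{equation*}

\smallskip
\noindent\emph{Step 4: Passage to arbitrary $\gamma\in\cU$.}
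Apply the last display to $\gamma_n$. It involves only moments and the number $\gamma_n(t)$, which converges to $\gamma(t)$. Lemma~\ref{lem:moments} gives the first inequality in \eqref{eq:positive}.

By Girsanov's theorem, the law of $X_t$ is equivalent to Lebesgue measure. If $\E\,\sD^2=0$, then $\sB(t,\cdot)$ would be affine, bounded, and odd, hence zero. This contradicts $u(t,x)\geq|x|$.
\end{proof}

\subsection{Exclusion of all support gaps}

From now on $\gamma=\gamma_\star$, and $S$ denotes the support of $\nu_\star$ in $[0,1)$. Put $h(t):=\Gamma(t)-t$. By evenness, $h(0)=0$. Since $\Gamma$ is nondecreasing and at most one, $h$ extends continuously to $[0,1]$ with $h(1)\leq0$.

\begin{proposition}[No support gap]
\label{prop:no-gap}
One has $S=[0,1)$ and $h\equiv0$.
\end{proposition}

\begin{proof}
Let $G(q):=\int_q^1h(t)\dd t$. Proposition~\ref{prop:CHL}(ii) with $\eta=\gamma+\mathbf 1_{[q,1)}$ gives $G\geq0$. With $\eta=0$, it gives $\int G\dd\nu_\star=\int_0^1\gamma h\dd t\leq0$ by Fubini's theorem. Hence $G=0$ on $S$. Every point of $S$ thus minimizes the $C^2$ function $G$, and
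\begin{equation}
 h(q)=0\quad\text{and}\quad h'(q)\leq0,\qquad\forall q\in S.
 \label{eq:contact}
\end{equation}
This includes the case $q=0$, because $G'(0)=-h(0)=0$.

Suppose that $S\neq[0,1)$, and let $(a,b)$ be a component of $(0,1)\setminus S$. Then $a\in S\cup\{0\}$ and $b\in S\cup\{1\}$. In all cases,
\begin{equation*}
 h(a)=0,\qquad h(b)\leq0,\qquad\int_a^bh\dd t=G(a)-G(b)=G(a)\geq0.
\end{equation*}
So $h(s)\geq0$ for some $s\in(a,b)$. The mean value theorem gives $a<s_1<s<s_2<b$ with
\begin{equation*}
 h'(s_1)\geq0\geq h'(s_2).
\end{equation*}
We also have $h'(a)\leq0$. For $a\in S$, this is \eqref{eq:contact}. Otherwise $a=0$ and $\gamma=0$ on $[0,b)$, so $h'$ is nondecreasing there by \eqref{eq:four-moments}, and $h'(a)\leq h'(s_2)\leq0$.

Since $\gamma$ is constant on $(a,b)$, equation \eqref{eq:third} and Proposition~\ref{prop:positive} show that $h'$ is strictly convex on $[a,b)$. Hence $h'(s_1)<\max\{h'(a),h'(s_2)\}\leq0$, a contradiction. Thus $S=[0,1)$, and $h\equiv0$ by \eqref{eq:contact}.
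\end{proof}

\subsection{Smoothness and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:no-gap} identifies the support and gives $\E\,\sC^2=\Gamma'=1$. Since $\sC\geq0$, Jensen's inequality gives $\E\,\sC^3\geq1$. The second identity in \eqref{eq:four-moments} now shows that
\begin{equation}
 \gamma(t)=\frac{\E\,\sD(t,X_t)^2}{2\,\E\,\sC(t,X_t)^3}
 \label{eq:quotient}
\end{equation}
for almost every $t$. Both sides are right-continuous, so \eqref{eq:quotient} holds on all of $[0,1)$. Since $X_0=0$ and $\sD(0,\cdot)$ is odd, it gives $\gamma(0)=0$.

All moments are continuous. If all moments belong to $C^k([0,1))$, then so does $\gamma$ by \eqref{eq:quotient}, and \eqref{eq:moment} places all moments in $C^{k+1}([0,1))$. By induction, $\gamma\in C^\infty([0,1))$. Together with $\gamma(0)=0$, this gives $\nu_\star(\mathrm dt)=\gamma'(t)\dd t$.
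\end{proof}

\begin{remark}[Positivity of the density]
Since $\Gamma'''=0$, equations \eqref{eq:third} and \eqref{eq:positive} give $2\rho_\infty\,\E\,\sC^3=\cI>0$ on $(0,1)$. This recovers the strict positivity of the density proved in \cite{OpenAI}.
\end{remark}

\appendix
\section{\texorpdfstring{Relations to \cite{Chen,Lopatto,OpenAI}}{Relations to earlier proofs}}
\label{app:relations}

The function $z$, the weight $\rho_t\sC^2$, and the transformed density $Q$ with its jump rule are taken from \cite{Lopatto,Chen}. Property (A) is due to Lopatto \cite{Lopatto}, and is the inequality $\mathsf J\geq0$ in \cite{Chen}. Property (B) follows from the forward inequalities of \cite{Lopatto}, and a version with external field appears in \cite{LopattoField}. In those works they are proved by maximum principles. The preservation of concavity and of monotone ratios by totally positive kernels is classical \cite{Karlin}, and \cite{Chen} applies it to the ratio $Q_{xx}/Q$.

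The closest earlier proof is that of \cite{OpenAI}. The plan of proving $\Gamma'''>0$ on the whole gap by adding an exact derivative, and then passing only the integrated inequality to the limit, appears there. The derivation of smoothness from \eqref{eq:quotient} is the argument of Auffinger and Chen \cite{AC15}, as adapted in \cite{Chen}.

The main new ingredient is the choice \eqref{eq:Pi} with the decomposition \eqref{eq:squares}, which requires only the bounds \eqref{eq:signs}. The earlier proofs require more.
\begin{itemize}
\item In \cite{Chen}, five inequalities involving up to five derivatives of $u$ are propagated in slope coordinates and transferred to the limit, where tail estimates justify the crossing computation.
\item The revised version of \cite{Lopatto}, at positive temperature, writes $\Gamma'''$ at a zero of $\Gamma''$ as a sum of two covariances. Besides (A), it uses an inequality for the fifth derivative of $u$ and the signs of the second and third derivatives of $\log Q$.
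\item In \cite{OpenAI}, the inputs include the sign and monotonicity of $\sB_t/\sB$, the monotonicity and concavity of $r$, and the monotonicity of $r/\sB$. These are propagated from a smoothed terminal datum with the help of differentiated tail expansions.
\end{itemize}
Once only (A) and (B) are needed, formula \eqref{eq:Cauchy-Binet} replaces these propagation arguments and applies directly to the datum $|x|$. Finally, \cite{Chen} and \cite{OpenAI} exclude a gap ending at one by a separate boundary-layer computation. In Proposition~\ref{prop:no-gap}, the bound $\Gamma\leq1$ takes its place.

\end{document}
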